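\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\AT}{\operatorname{AT}}
\def\chil{\chi_{\ell}}

\title{Painting Squares via Unique List Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cranston and Rabern proved that if a connected graph with maximum degree
$\Delta\ge 3$ is not a Moore graph, then its square has paint number, and even
Alon--Tarsi number, at most $\Delta^2-1$. We give a short proof of both bounds.
It replaces their painting strategies and their counts of eulerian subgraphs
with a few explicit lists, each of at most three colors.
\end{abstract}

\section{Introduction}

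Greedy coloring uses at most $\Delta+1$ colors on a connected graph with maximum
degree $\Delta$. Brooks~\cite{Brooks} showed that one color can be saved, except
on complete graphs and odd cycles. The same is true for the list chromatic
number $\chil$, the paint number $\chi_p$, and the Alon--Tarsi number $\AT$;
see~\cite{HKS}. Saving a second color is much harder. Borodin and
Kostochka~\cite{BK} conjectured that it is possible whenever $\Delta\ge 9$ and
there is no clique of size $\Delta$. This is known for large $\Delta$;
see~\cite{Chen} for ordinary coloring and~\cite{CKR} for list coloring.

For squares, one can hope to save the second color in every degree. If $G$ has
maximum degree $\Delta$, then $G^2$ has maximum degree at most $\Delta^2$. We
call $G$ a \emph{Moore graph} if $G^2=K_{\Delta^2+1}$. In 2008, Cranston and Kim
made the following conjecture, and proved it for $\Delta=3$.

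\begin{conj}[Cranston--Kim~\cite{CK}]
Among connected graphs $G$ with maximum degree $\Delta\ge 3$, only the Moore
graphs have $\chil(G^2)\ge\Delta^2$.
\end{conj}

Cranston and Rabern~\cite{CR} proved the conjecture in the stronger form below,
and Bonamy and Bousquet~\cite{BB} proved the analogous painting bound for higher
powers. Cranston's survey~\cite{Survey} gives more history.

\begin{mainthm}[Cranston--Rabern~\cite{CR}]
Fix $\Delta\ge 3$. Every connected graph $G$ with maximum degree $\Delta$
satisfies
\[
\chi_p(G^2)\le \AT(G^2)\le \Delta^2-1,
\]
apart from the Petersen graph, the Hoffman--Singleton graph, and any Moore graph
of degree $57$.
\end{mainthm}

The proof in~\cite{CR} is the only earlier one that we know. It rests on more
than a dozen lemmas about particular graphs, each proved by analyzing the
painting game or by counting eulerian subgraphs. The bound on $\AT$ then
requires a further collection of orientations.

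Our proof gives both bounds at once, and rests on one observation. To show that
a subgraph of $G^2$ is reducible, it is enough to give its vertices lists of
size~3 that admit \emph{exactly one} proper coloring. The lists need not grow
with the degrees. Moreover, extra edges are harmless unless they join two
vertices that get the same color, so one list assignment covers many subgraphs.
We also treat girths 4 and 5 together, and we need no bound on the clique number
of $G^2$.

Several ingredients are borrowed. From~\cite{CR} we keep the plan of finding a
reducible subgraph near a short cycle and ordering the other vertices by their
distance from it. Cycles with pendant edges, and the graph in
Lemma~\ref{lem:four}, are also used there. The sum in Lemma~\ref{lem:lists}
comes from the coefficient formula of Schauz~\cite{Schauz08},
Laso\'n~\cite{Lason}, and Karasev and Petrov~\cite{KP}. Unique list colorings
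were studied through the graph polynomial by Dinitz and Martin~\cite{DM}.
Akbari, Mirrokni, and Sadjad~\cite{AMS} used them to prove choosability when the
list sizes sum to the number of vertices plus the number of edges; see also
Hefetz~\cite{Hefetz}. We need no such condition on the sizes, because we ask
only for lower bounds on exponents.

Section~\ref{sec:prelim} sets up the method. Section~\ref{sec:main} derives the
Main Theorem from four short lemmas on reducible sets, and
Section~\ref{sec:lemmas} proves these lemmas.

\section{Preliminaries}
\label{sec:prelim}

All graphs are finite and simple. The \emph{square} $G^2$ has vertex set $V(G)$,
and its edges join the pairs at distance 1 or 2 in $G$. As in~\cite{CR}, we call
such pairs \emph{linked}, and we call pairs at distance at least 3
\emph{unlinked}. The words adjacent, neighbor, path, and cycle refer to $G$.

The painting game of Schauz~\cite{Schauz09} and Zhu~\cite{Zhu} is played on a
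graph $H$. In each round Lister presents a nonempty set of unpainted vertices,
and Painter paints an independent subset of it. The \emph{paint number}
$\chi_p(H)$ is the least $k$ for which Painter can ensure that each vertex is
painted by the $k$th time it is presented.

The \emph{graph polynomial} of $H$ is $P_H=\prod_{uv\in E(H)}(x_u-x_v)$. It is
defined up to sign, which will never matter. By a \emph{monomial of} a
polynomial we mean one with nonzero coefficient. The \emph{Alon--Tarsi number}
$\AT(H)$ is the least $k$ such that some monomial of $P_H$ has all exponents
less than $k$. Alon and Tarsi~\cite{AT} showed that this agrees with the
definition by orientations used in~\cite{CR}.

We quote two results, both of which are also quoted in~\cite{CR}. The second
only identifies the exceptions of diameter at most~2.

\begin{thmA}[Schauz~\cite{Schauz10}]
Every graph $H$ satisfies $\chi_p(H)\le\AT(H)$.
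\end{thmA}

\begin{thmB}[Hoffman--Singleton~\cite{HS}; Erd\H{o}s--Fajtlowicz--Hoffman~\cite{EFH}]
Let $G$ have maximum degree $\Delta\ge3$ and diameter at most $2$. Then
$|V(G)|\le\Delta^2-1$, unless $G$ is the Petersen graph, the Hoffman--Singleton
graph, or a Moore graph of degree $57$.
\end{thmB}

From now on, $G$ is connected and has maximum degree $\Delta\ge3$. For each
vertex $v$, let
\[
r(v)=d_{G^2}(v)-\Delta^2+2.
\]
The number of paths of length 1 or 2 that start at $v$ is
$\sum_{u\in N(v)}d(u)\le\Delta^2$, and each vertex linked to $v$ ends one of
them. Hence
\begin{itemize}
\item $r(v)\le 2$ always;
\item $r(v)\le 1$ if $v$ lies on a 4-cycle or has a neighbor of degree less than
$\Delta$;
\item $r(v)\le 0$ if $v$ lies on a triangle or has degree less than $\Delta$.
\end{itemize}
For $S\subseteq V(G)$, write $P_S$ for the graph polynomial of $G^2[S]$. We call
$S$ \emph{reducible} if it contains two adjacent vertices and $P_S$ has a
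monomial $\prod_{v\in S}x_v^{e_v}$ with $e_v\ge r(v)$ for all $v\in S$.

\begin{lemma}
\label{lem:extend}
If $G$ has a reducible set, then $\AT(G^2)\le\Delta^2-1$.
\end{lemma}

\begin{proof}
Let $S$ be a maximal reducible set, and let $a,b\in S$ be adjacent. Suppose that
$S\ne V(G)$, and choose $u\notin S$ as close as possible to $\{a,b\}$. Take a
shortest path from $u$ to $\{a,b\}$ and extend it by the edge $ab$. The two
vertices that follow $u$ on this path lie in $S$, so $u$ is linked to $j\ge2$
vertices of $S$. The terms of $P_{S\cup\{u\}}$ of highest degree in $x_u$ sum to
$\pm x_u^jP_S$. Since $j\ge r(u)$, the set $S\cup\{u\}$ is reducible, a
contradiction.

Thus $P_{G^2}$ has a monomial $\prod x_v^{e_v}$ with $e_v\ge r(v)$ for all $v$.
Replacing each $x_v$ by $1/x_v$ and multiplying by $\prod x_v^{d_{G^2}(v)}$
turns each factor $x_u-x_v$ into $x_v-x_u$, so it changes $P_{G^2}$ at most by a
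sign. Hence $\prod x_v^{d_{G^2}(v)-e_v}$ is also a monomial of $P_{G^2}$. Its
exponents are at most $d_{G^2}(v)-r(v)=\Delta^2-2$.
\end{proof}

Suppose each $v\in S$ has a finite nonempty list $L(v)$ of real numbers. An
\emph{$L$-coloring} is a choice of $\phi(v)\in L(v)$ for all $v\in S$ in which
linked vertices get distinct colors. Its \emph{weight} is the nonzero number
\[
P_S(\phi)\Big/\prod_{v\in S}\ \prod_{c\in L(v)\setminus\{\phi(v)\}}(\phi(v)-c),
\]
where $P_S(\phi)$ is the value of $P_S$ when $x_v=\phi(v)$ for all $v$.

\begin{lemma}
\label{lem:lists}
Let $S$ contain two adjacent vertices, and let $|L(v)|>r(v)$ for all $v\in S$.
If the weights of the $L$-colorings have nonzero sum, then $S$ is reducible. In
particular, $S$ is reducible if it has exactly one $L$-coloring.
\end{lemma}

\begin{proof}
Since $P_S$ vanishes on improper colorings, we may take the sum over all
$\phi\in\prod_{v\in S} L(v)$. Expand $P_S$. A monomial $\prod x_v^{e_v}$
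contributes its coefficient times
\[
\prod_{v\in S}\left(\sum_{t\in L(v)}
\frac{t^{e_v}}{\prod_{c\in L(v)\setminus\{t\}}(t-c)}\right).
\]
By Lagrange's formula, the factor for $v$ is the coefficient of $x^{|L(v)|-1}$
in the polynomial of degree less than $|L(v)|$ that agrees with $x^{e_v}$ on
$L(v)$. So this factor is 0 when $e_v<|L(v)|-1$. Some monomial of $P_S$ has a
nonzero contribution, and it must have $e_v\ge|L(v)|-1\ge r(v)$ for all
$v\in S$.
\end{proof}

So lists of size 3 are always large enough, and lists of size 2 are large enough
at vertices on 4-cycles.

\section{Proof of Main Theorem}
\label{sec:main}

The argument below uses Lemmas~\ref{lem:four}--\ref{lem:two}, which are stated
and proved in the next section. By a \emph{geodesic} we mean a path of length 3
whose ends are unlinked.

\begin{proof}[Proof of the Main Theorem]
By Theorem~A it is enough to bound $\AT(G^2)$. Suppose that $G$ is not one of
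the listed exceptions and that $\AT(G^2)\ge\Delta^2$. By Lemma~\ref{lem:extend},
no set is reducible. Since $|V(G)|\ge\AT(G^2)\ge\Delta^2$, Theorem~B shows that
$G$ has diameter at least 3. So $G$ contains a geodesic.

If some vertex $u$ has degree less than $\Delta$, let $v$ be any neighbor of
$u$. If instead $G$ has a triangle, let $u$ and $v$ be two of its vertices.
Either way $r(u)\le0$ and $r(v)\le1$, so the monomial $x_v$ of $x_u-x_v$ shows
that $\{u,v\}$ is reducible. Hence $G$ is $\Delta$-regular and triangle-free.

\medskip
\noindent{\bf Case 1: $G$ has girth at least 6.}

Let $C=v_1\cdots v_n$ be a shortest cycle, with subscripts modulo $n$. Consider
a path of length $\ell$ that joins two vertices of $C$ and uses an edge outside
$C$. Its union with the shorter arc of $C$ between its ends contains a cycle of
length at most $\ell+\lfloor n/2\rfloor$. Thus $\ell\ge\lceil n/2\rceil\ge3$. It
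follows that $C$ has no chord and that $G^2[V(C)]=C^2$. Since $\Delta\ge 3$,
each $v_i$ has a neighbor $w_i$ outside $C$.

If $n\equiv0\pmod3$, then Lemma~\ref{lem:zero} gives a reducible set. Otherwise
$n\ge7$, so every path as above has $\ell\ge4$. Hence the only vertices of $C$
linked to $w_i$ are $v_{i-1}$, $v_i$, and $v_{i+1}$. If $n\equiv1\pmod3$, then
Lemma~\ref{lem:one} gives a reducible set. If $n\equiv2\pmod3$, then
Lemma~\ref{lem:two}(a) does, with $(y_1,y_2,y_3)=(w_{n-2},w_{n-1},w_1)$.

\medskip
\noindent{\bf Case 2: $G$ has girth 4 or 5.}

Call a cycle \emph{short} if its length is at most 5.

\begin{claim}
\label{cl:exists}
There is a geodesic $wu_1u_2u_3$ such that the path $u_1u_2u_3$ lies on a short
cycle.
\end{claim}

Suppose not. Let $u_1u_2$ be any edge of a short cycle, and let $u_3$ be the
next vertex on that cycle. Each neighbor $w\ne u_2$ of $u_1$ is then linked to
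$u_3$. Since $G$ is triangle-free, a shortest path from $w$ to $u_3$ avoids
$u_1$ and $u_2$. So the path $wu_1u_2$ lies on a short cycle. The same argument
applies with $u_1$ and $u_2$ exchanged. Thus, if an edge lies on a short cycle,
then so does every path of length 2 that contains it. As $G$ is connected and
has a short cycle, every edge lies on a short cycle, and hence so does every
path of length 2. But now any geodesic satisfies the claim. This contradiction
proves Claim~\ref{cl:exists}.

\begin{claim}
\label{cl:mirror}
If $wu_1u_2u_3$ is a geodesic, then the path $u_1u_2u_3$ lies on no $4$-cycle,
and some neighbor of $u_3$ is unlinked to $u_1$.
\end{claim}

By Lemma~\ref{lem:four}, no vertex $s\in N(u_1)\setminus\{u_2\}$ lies on a
4-cycle with $u_3$. This gives the first statement, so $u_2$ is the only common
neighbor of $u_1$ and $u_3$. For the second statement we use a pigeonhole count,
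similar to one in~\cite{BB}. Suppose that all $\Delta-1$ vertices of
$N(u_3)\setminus\{u_2\}$ are linked to $u_1$. Then each has a neighbor in
$N(u_1)$. This neighbor is not $u_2$, since $G$ is triangle-free, and it is not
$w$, since $w$ is unlinked to $u_3$. Only $\Delta-2$ choices remain, so two
neighbors of $u_3$ are adjacent to the same $s\in N(u_1)\setminus\{u_2\}$. Now
$s$ and $u_3$ lie on a common 4-cycle. This contradiction proves
Claim~\ref{cl:mirror}.

\medskip
By the two claims, $G$ has a 5-cycle $C$ and a vertex that has a neighbor on $C$
but is unlinked to some vertex of $C$. Among all such vertices for this $C$,
choose $y_3$ to be unlinked to as few vertices of $C$ as possible. Label $C$ as
$v_1\cdots v_5$ so that $y_3$ is adjacent to $v_1$ and unlinked to $v_3$. Note
that $G^2[V(C)]=C^2=K_5$, so a vertex unlinked to some $v_i$ lies outside $C$.

Claim~\ref{cl:mirror}, applied to $y_3v_1v_2v_3$, gives a neighbor $y_1$ of
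$v_3$ that is unlinked to $v_1$. If $y_3$ is linked to $v_4$, then
Lemma~\ref{lem:two}(b) gives a reducible set. Otherwise $y_3v_1v_5v_4$ is also a
geodesic, and Claim~\ref{cl:mirror} gives a neighbor $y_2$ of $v_4$ that is
unlinked to $v_1$. By the choice of $y_3$, the vertex $y_2$ is unlinked to a
second vertex of $C$, and this can only be $v_2$. Now Lemma~\ref{lem:two}(a)
gives a reducible set, the final contradiction.
\end{proof}

\section{Proofs of reducibility lemmas}
\label{sec:lemmas}

Each proof in this section specifies lists, finds all the colorings from those
lists, and applies Lemma~\ref{lem:lists}.

\subsection{A geodesic near a 4-cycle}

\begin{lemma}
\label{lem:four}
Let $wu_1u_2u_3$ be a geodesic, and let $s\in N(u_1)\setminus\{u_2\}$. If $s$
and $u_3$ lie on a common $4$-cycle, then $\{w,u_1,u_2,u_3,s\}$ is reducible.
\end{lemma}

\begin{proof}
We have $s\ne u_3$, since $u_3\notin N(u_1)$. So $s$ is linked to $u_3$, and
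hence $s\ne w$. Every pair of the five vertices is linked, except for $w$ and
$u_3$. Since $r(s)\le1$ and $r(u_3)\le1$, we may use the following lists.
\[
\begin{array}{c|c|c|c}
s,\ u_3 & u_1 & u_2 & w\\ \hline
\{1,2\} & \{1,2,3\} & \{1,2,4\} & \{2,3,4\}
\end{array}
\]
Colors 1 and 2 both appear on $\{s,u_3\}$, so $u_1$ gets 3 and $u_2$ gets 4.
This forces 2 on $w$, then 1 on $s$, and then 2 on $u_3$. The result is proper,
so there is exactly one $L$-coloring.
\end{proof}

\subsection{Cycles with pendant edges}

In the remaining lemmas, $C=v_1\cdots v_n$ is a cycle of $G$ with $n\ge5$ and
$G^2[V(C)]=C^2$. Any three consecutive vertices of $C$ are pairwise linked. So
if an arc of $C$ is properly colored from $\{1,2,3\}$, then its colors repeat
with period 3.

The first lemma is a known fact about $C^2$; see Prowse and Woodall~\cite{PW}. A
cancellation like the one in its proof is used by Tao~\cite{Tao} for
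circular-arc graphs.

\begin{lemma}
\label{lem:zero}
If $n\equiv0\pmod3$, then $V(C)$ is reducible.
\end{lemma}

\begin{proof}
Give every vertex the list $\{1,2,3\}$, and write
$P_{V(C)}=\prod_{i=1}^n(x_{v_i}-x_{v_{i+1}})(x_{v_i}-x_{v_{i+2}})$, with
subscripts modulo $n$. There are six $L$-colorings. In each, $v_{i+1}$ and
$v_{i+2}$ get the two colors of $L(v_i)$ not used on $v_i$. So each $L$-coloring
has weight 1, and the weights sum to 6.
\end{proof}

\begin{lemma}
\label{lem:one}
Let $n\equiv1\pmod3$. For $i\in\{1,n\}$, let $w_i$ be a neighbor of $v_i$
outside $C$ that is linked on $C$ only to $v_i$ and its two neighbors on $C$.
Then $V(C)\cup\{w_1,w_n\}$ is reducible.
\end{lemma}

\begin{proof}
Note that $w_1\ne w_n$, since only $w_1$ is linked to $v_2$. Use the following
lists.
\[
\begin{array}{c|c|c}
w_1,\ v_1,\ldots,v_{n-3} & v_{n-2},\ v_n & v_{n-1},\ w_n\\ \hline
\{1,2,3\} & \{1,2,4\} & \{2,3,4\}
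\end{array}
\]
Consider any $L$-coloring. The vertices $w_1,v_1,v_2,v_n$ are pairwise linked,
so $v_n$ gets 4. Hence none of $v_{n-2},v_{n-1},w_n$ gets 4. Thus
$v_1,\ldots,v_{n-1}$ are colored
$\alpha,\beta,\gamma,\ldots,\alpha,\beta,\gamma$, where
$\{\alpha,\beta,\gamma\}=\{1,2,3\}$. Now $w_1$ gets $\gamma$. Also $w_n$ gets
$\beta$, since it is linked to $v_1$ and $v_{n-1}$. So
$\beta\in L(v_{n-2})\cap L(w_n)$, which gives $\beta=2$. Since
$\gamma\in L(v_{n-1})$, we get $\gamma=3$ and $\alpha=1$.

This determines the coloring. It is proper on $C^2$, and it gives $w_1$ and
$w_n$ distinct colors. By hypothesis, neither $w_1$ nor $w_n$ is linked to a
vertex of $C$ with its color. So there is exactly one $L$-coloring.
\end{proof}

The last lemma serves both for long cycles and for 5-cycles. When $n=5$, its
condition $(\ast)$ says just that $y_i$ is unlinked to $v_i$.

\begin{lemma}
\label{lem:two}
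Let $n\equiv2\pmod3$. Let $y_1$ and $y_3$ be vertices outside $C$, adjacent to
$v_{n-2}$ and $v_1$, respectively. Suppose that for $i\in\{1,3\}$,
\begin{equation}
y_i \text{ is unlinked to every } v_j \text{ with } 1\le j\le n-2 \text{ and }
j\equiv i \pmod 3. \tag{$\ast$}
\end{equation}
Then $G$ has a reducible set if either
\begin{enumerate}
\item[(a)] $v_{n-1}$ has a neighbor $y_2$ outside $C$ that satisfies $(\ast)$
with $i=2$, or
\item[(b)] $y_3$ is linked to $v_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $y_i$ are distinct by $(\ast)$, since $y_3$ is linked to $v_1$ and $v_2$,
and $y_1$ is linked to $v_{n-3}$. Let $S$ consist of $V(C)$ and the $y_i$,
omitting $y_2$ in case (b). Use the following lists.
\[
\begin{array}{c|c|c|c|c|c}
v_1,\ldots,v_{n-2} & v_{n-1} & v_n & y_1 & y_2 & y_3\\ \hline
\{1,2,3\} & \{1,2,4\} & \{1,2,5\} & \{1,3,4\} & \{2,4,5\} &
\{2,3,5\}\text{ in (a)},\ \{3,4,5\}\text{ in (b)}
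\end{array}
\]
In any $L$-coloring, $v_1,\ldots,v_{n-2}$ are colored
$\alpha,\beta,\gamma,\ldots,\alpha,\beta,\gamma$, where
$\{\alpha,\beta,\gamma\}=\{1,2,3\}$. The vertex $v_{n-1}$ is linked to
$v_{n-3},v_{n-2},v_1$, so it gets 4. The vertex $v_n$ is linked to
$v_{n-2},v_1,v_2$, so it gets 5. Since $y_3$ is linked to $v_n,v_1,v_2$, and in
(b) also to $v_{n-1}$, it gets $\gamma$. Since $y_1$ is linked to
$v_{n-3},v_{n-2},v_{n-1}$, it gets $\alpha$.

In (b), the list of $y_3$ gives $\gamma=3$. In (a), it gives $\gamma\in\{2,3\}$.
But here $y_2$ is linked to $v_{n-1}$ and $v_n$, so $y_2$ gets 2; as $y_2$ is
also linked to $v_{n-2}$, again $\gamma=3$. In both cases the list of $y_1$ now
gives $\alpha=1$, so $\beta=2$.

This determines the coloring. It is proper on $C^2$, and it gives each $y_i$
color $i$. By $(\ast)$, no $y_i$ is linked to a vertex of $C$ with color $i$. So
there is exactly one $L$-coloring, whichever pairs of the $y_i$ are linked.
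\end{proof}

\end{document}
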